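\documentclass[a4paper,aps,prl,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{Optimal Strength of Fiber Bundles with Exact or Imprecise Knowledge of the Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent The load that a bundle of fibers with random failure thresholds can bear depends on how the
load of broken fibers is passed on. We determine the optimum over all redistribution schemes, including
random and history dependent ones. For known thresholds, one rule is optimal for every sample and every
loading protocol. In particular, the quasi-static strength $3/8$ found by Biswas and Sen for uniformly
distributed thresholds cannot be exceeded, which settles the question they left open. For any continuous
distribution with finite mean, the optimum is more than half the mean threshold. For bounded thresholds
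known only through noisy estimates, we reduce the optimum exactly to a one-fiber problem, for any error
model and for both sudden and quasi-static loading. Explicit formulas follow for uniform relative errors.
Under sudden loading, the order parameter exponent of the best scheme changes from $1$ to $1/2$ when the
error exceeds $\tanh(1/2)$.
\end{abstract}

\maketitle

\noindent A set of parallel elements with random failure thresholds, the fiber bundle
\cite{peirce,daniels}, is a standard model for the breakdown of disordered solids and of networks that
carry a conserved load \cite{rmp}. In a solid, elasticity decides where the load of a broken element goes.
In a power grid or a computer network an operator may decide it, and one then wants to know the largest
load that any decision rule can sustain.

Biswas and Sen \cite{bs} posed this problem and studied shares proportional to $(f_i-x_i)^b$, where $f_i$ is
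the threshold of fiber $i$ and $x_i$ its load. For thresholds uniform in $[0:1]$, equal sharing has
strength $1/4$. They showed that under sudden loading $b=1$ gives $\sqrt2-1$ and that no scheme gives
more. Under quasi-static loading they obtained $3/8$ as $b\to\infty$, and asked whether some other scheme
does better. They treated imprecisely known thresholds by simulating the same family of rules. Later work
has varied the allocation of capacities \cite{yagan}, the grouping of fibers \cite{hier} and the set of
initially loaded fibers \cite{local}. Load shedding \cite{savla} and single redistribution steps
\cite{pratap} have been optimized in networks with known capacities. We know of no earlier determination
of the optimum over all schemes for quasi-static loading, or for imprecise thresholds.

In this Letter, we solve both problems. We first treat known thresholds under an arbitrary loading
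protocol, and then allow arbitrary partial information. In each case we give a bound that holds for all
schemes and construct schemes that reach it or come arbitrarily close.

The rules are those of Ref.~\cite{bs}. There are $N$ fibers under a total load $W=\sigma N$, and a fiber
breaks when $x_i\ge f_i$. Each increment of external load is divided equally among the intact fibers. In
a round of redistribution, all overloaded fibers break and their loads are divided among the rest in
non-negative shares. Rounds are repeated until the bundle is stable or has collapsed. A {\it scheme} is
any prescription for the shares, and may use randomness and the whole past. Under {\it sudden loading}
$W$ is applied in one step. Under {\it quasi-static loading} it rises continuously and pauses during
each cascade.

It is useful to follow the external load $t$ that each intact fiber has received so far. An intact fiber
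carries $x_i=t+u_i$, where $u_i\ge0$ comes from redistribution and never decreases. Hence, in any
scheme, a fiber is broken once $t\ge f_i$. Under quasi-static loading it can therefore take in at most
$\min(f_i,t)$ of external load. Also, only the fibers with $f_i>t$ can hold the total. Every stable state
thus obeys
\begin{equation}
W\le\sum_i\min(f_i,t),\qquad W<\sum_{i:\,f_i>t}f_i .
\label{two}
\end{equation}
The first bound rises with $t$ and the second falls. For uniform thresholds and large $N$ they are
$N(t-t^2/2)$ and $N(1-t^2)/2$, and they cross at $t=1/2$. So no scheme exceeds $3/8$, and the question of
Ref.~\cite{bs} has a negative answer.

Much more is true when the thresholds are known. Let the total load take any sequence of values
$0=W_0<W_1<\dots<W_K$, and define
\begin{equation}
t_0=0,\qquad t_k=t_{k-1}+\frac{W_k-W_{k-1}}{\#\{i:f_i>t_{k-1}\}} .
\label{rec}
\end{equation}
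Then, for every $N$ and every set of thresholds, some scheme survives if and only if
\begin{equation}
W_K<\sum_{i:\,f_i>t_K}f_i .
\label{crit}
\end{equation}
One scheme works in all cases, without advance knowledge of the protocol. It pours the released load on
the fibers with the largest reserve $f_i-x_i$ and keeps their reserves level. This is the familiar
water-filling rule, and it produces the profile pictured in Ref.~\cite{bs} for quasi-static loading at
$b\to\infty$. It also keeps intact, at every load, each fiber that any other scheme could keep intact
(see Supplemental Material, Sec.~I).

For independent thresholds with a continuous distribution and finite mean, write $S(t)=\Pr(f>t)$ and
$I(t)=\av{\min(f,t)}$. As $N\to\infty$, the optimal quasi-static strength becomes
\begin{equation}
\sigma_q=I(t^*)=\tfrac12\left[\av{f}+t^*S(t^*)\right],
\qquad\text{where}\quad I(t^*)=\av{f\,\ind(f>t^*)}.
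\label{qs}
\end{equation}
Equal sharing has strength $\sigma_D=\sup_x xS(x)$ \cite{daniels}, so
$\av f/2<\sigma_q\le(\av f+\sigma_D)/2$. The constant $1/2$ cannot be raised, and it holds although
$\sigma_D/\av f$ can be arbitrarily small. Equation (\ref{crit}) also connects the two values of
Ref.~\cite{bs}. For uniform thresholds loaded in $K$ equal steps, the optimum is $\sqrt2-1$ at $K=1$ and
$3/8+3\ln2/(32K)+O(K^{-2})$ at large $K$.

We now suppose that the scheme sees only an estimate $y_i$ of each threshold, together with the history
of loads and failures. The pairs $(f_i,y_i)$ are independent, with any known common law for which $f$ has
a continuous distribution on $(0,1]$. We call $\sigma^*$ the optimal strength if, as $N\to\infty$, each
$\sigma<\sigma^*$ is survived with probability tending to one by some scheme, while each
$\sigma>\sigma^*$ is survived with probability tending to zero, uniformly over schemes.

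Equation (\ref{two}) is now too generous. Moreover, the best scheme may have to break some fibers in order
to load others fully, and it can react to each failure. The main step is to show that such reactions gain
nothing at order $N$ over assigning to each fiber a load history in advance (Sec.~II). The idea of
replacing a large controlled system by one averaged component comes from the theory of restless bandits
\cite{whittle,gast}. We prove the version needed here directly.

Let $S_y(x)=\Pr(f>x\,|\,y)$. A fiber that is loaded up to $x$ contributes $xS_y(x)$ on average, which is
the revenue function of monopoly pricing \cite{myerson}. Define
\begin{equation}
\Phi(t)=\Big\langle\sup_{x\ge t}\,xS_y(x)\Big\rangle .
\label{phi}
\end{equation}
For sudden loading, the optimal strength $\sigma_s$ is the unique root of
\begin{equation}
\sigma_s=\Phi(\sigma_s)
\label{sud}
\end{equation}
(Sec.~III). To reach it, give each fiber a {\it cap} $c_i$ at or near the maximizer in Eq.~(\ref{phi}),
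and share in proportion to $c_i-x_i$. This is the $b=1$ rule of Ref.~\cite{bs} with thresholds replaced
by caps. For $y=f$, Eq.~(\ref{sud}) reduces to the condition found there.

Under quasi-static loading the timing matters too, because a fiber broken early stops taking in external
load. Fix a mesh $0<h\le1$. A {\it plan} is a sequence $0\le u_1\le\dots\le u_K$ for a single fiber,
chosen from its estimate $y$ and possibly at random. Put $x_k=kh+u_k$ and
\begin{equation}
n_k=\av{S_y(x_k)},\qquad g_k=\av{x_kS_y(x_k)} .
\label{ng}
\end{equation}
Let $\Lambda_h$ be the supremum of $w_K$ over all $K$, all plans and all numbers
$0=w_0\le w_1\le\dots\le w_K$ with
\begin{equation}
w_k-w_{k-1}\le h\,n_k,\qquad w_k\le g_k\qquad(k=1,\dots,K).
\label{lp}
\end{equation}
For each $K$ this is a linear program in the $w_k$ and the law of the plan. It involves neither $N$ nor
the cascades. The optimal quasi-static strength exists and satisfies
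\begin{equation}
\Lambda_h\le\sigma_q\le\Lambda_h+h\quad\text{for every }h,\qquad\text{so that}\quad
\sigma_q=\lim_{h\to0}\Lambda_h
\label{qsgen}
\end{equation}
(Sec.~III). The proof turns any feasible plan into an explicit scheme.

The program can often be solved. Let $\ell_y$ be the largest number such that $f\ge\ell_y$ almost surely
given $y$, and let $D(t)=\av{(\ell_y-t)_+}$. Then
\begin{equation}
I(t_-)\le\sigma_q\le I(t_+),\qquad\text{where}\quad
\av{f\,\ind(f\le t_-)}=D(t_-),\quad I(t_+)=\Phi(t_+),
\label{sand}
\end{equation}
and $t_-$ is the smallest root. The two bounds coincide if $xS_y(x)$ is non-increasing for
$x\ge\max(t_-,\ell_y)$. In that case the optimum is approached by fixed shares proportional to
$(\ell_{y_i}-\tau)_+$, with $\tau$ just below $t_-$. At the other extreme, if the estimates are
independent of the thresholds, then $\Phi\le\sigma_D$. No scheme, however adaptive, then improves on equal
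sharing under either mode of loading.

Consider finally the error model of Ref.~\cite{bs}. Here $f$ is uniform in $[0:1]$ and $y$ is uniform
between $f(1-\epsilon)$ and $f(1+\epsilon)$. (We write $\epsilon$ for the error and keep $e$ for the base
of logarithms.) With $v=(1-\epsilon)/(1+\epsilon)$, Eq.~(\ref{sud}) becomes a quadratic (Sec.~IV):
\begin{align}
\Big[1+\frac{\ln v}{2(1-v)}\Big]\sigma_s^2+\sigma_s&=\frac{1+v}{4},
&&\epsilon\le\tanh\tfrac12\approx0.462,\label{s1}\\
\Big(\frac e2-1\Big)v\,\sigma_s^2+(1-v)\sigma_s&=\frac{1+e^{-2}}{4}-\frac{v}{2e},
&&\epsilon\ge\tanh\tfrac12 .\label{s2}
\end{align}
For quasi-static loading,
\begin{equation}
\sigma_q=t_--\frac{t_-^2}{2},\qquad
\frac{1-a^2}{4}-t_-(1-a)-\frac{t_-^2}{2}\ln a=(1-v)\frac{t_-^2}{2},\qquad a=\max(v,t_-).
\label{q1}
\end{equation}
This is exact for $v\ge2e-(e^2+3)/2$, that is, for $\epsilon$ up to about $0.610$. For larger errors we
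have no closed form, but Eq.~(\ref{q1}) is then a lower bound within $4\times10^{-4}$ of $\sigma_q$.
Table~\ref{tab} lists the values at the errors simulated in Ref.~\cite{bs}. They bound the large-$N$
strength of the schemes used there, for every $b$.

\begin{table}[h]
\caption{Optimal strengths for uniform thresholds and relative error $\epsilon$. The entries are roots
of Eqs.~(\ref{s1})--(\ref{q1}), not simulation results. Equal sharing gives $0.25$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccccccc}
$\epsilon$ & 0 & 0.1 & 0.2 & 0.3 & 0.4 & 0.5 & 0.75\\ \hline
sudden, $\sigma_s$ & 0.414 & 0.387 & 0.365 & 0.345 & 0.329 & 0.316 & 0.295\\
quasi-static, $\sigma_q$ & 0.375 & 0.357 & 0.342 & 0.328 & 0.317 & 0.308 & 0.293
\end{tabular}
\end{ruledtabular}
\end{table}

The error $\tanh(1/2)$ also separates two kinds of failure transition. Let $U(\sigma)$ be the supremum of
the intact fractions that schemes can secure under a sudden load $\sigma<\sigma_s$, with probability
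tending to one. As $\sigma\uparrow\sigma_s$,
\begin{equation}
U(\sigma)-U(\sigma_s^-)\asymp(\sigma_s-\sigma)^\beta,\qquad
\beta=\begin{cases}1,&0<\epsilon\le\tanh\frac12,\\[2pt] 1/2,&\tanh\frac12<\epsilon<1,\end{cases}
\label{beta}
\end{equation}
where $\asymp$ means bounded above and below by constant multiples (Sec.~V). For small errors the best
scheme causes no secondary failures. For large errors it must gamble on some fibers, and the exponent of
equal sharing \cite{rmp} returns.

In conclusion, we have found the maximum strength of a uniformly loaded bundle over all redistribution
schemes. For known thresholds it is given by Eq.~(\ref{crit}) for any sample and protocol, and $3/8$ is
optimal in the case left open in Ref.~\cite{bs}. For imprecise thresholds it is given by Eqs.~(\ref{sud})
and (\ref{qsgen}). We have assumed that load can be sent to any intact fiber. The upper bounds remain valid
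when transfers are restricted to neighbors in a network, but how closely they can then be approached is
not settled here.

\begin{center}
{\large{\bf Optimal strength of fiber bundles with exact or imprecise knowledge of the thresholds:
supplemental material}}
\end{center}

Below, ``with high probability'' means with probability tending to one as $N\to\infty$.

\section{I. Derivation of the optimum for known thresholds}

We first show that Eq.~(\ref{crit}) is necessary. (If a denominator in Eq.~(\ref{rec}) vanishes, set
$t_k=\infty$.) Suppose that a scheme survives, and let $t_k'$ be its value of $t$ after step $k$. If
$t'_{k-1}\ge t_{k-1}$, all its intact fibers have $f_i>t_{k-1}$. The next increment is then shared by at
most the number of fibers in Eq.~(\ref{rec}), so $t'_k\ge t_k$. By induction, all its intact fibers after
step $k$ have $f_i>t_k$. Each carries less than its threshold, which gives Eq.~(\ref{crit}).

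Conversely, assume Eq.~(\ref{crit}). Since $W_k$ and $t_k$ increase with $k$, the same inequality holds
for every $k\le K$. We claim that after step $k$ the water-filling rule leaves exactly the fibers with
$f_i>t_k$ intact, with loads
\begin{equation}
x_i=\max(t_k,\,f_i-r_k)
\end{equation}
for a common reserve $r_k>0$. This holds initially with $r_0=\infty$. The next external increment changes
the loads to $\max(t_{k+1},f_i-r')$, where $r'=r_k-(t_{k+1}-t_k)$. If $r'\le0$, all these loads would be
at least $f_i$, giving $W_{k+1}\ge\sum_{f_i>t_k}f_i$, which is excluded. So $r'>0$, and only the fibers
with $f_i\le t_{k+1}$ break. The sum
\begin{equation}
\sum_{i:\,f_i>t_{k+1}}\max(t_{k+1},\,f_i-r)
\end{equation}
is continuous in $r$. It is at most $W_{k+1}$ at $r=r'$ and exceeds $W_{k+1}$ at $r=0$. It therefore
equals $W_{k+1}$ at some $r_{k+1}\in(0,r']$. Lowering $r$ to this value places all the released load with
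non-negative shares and breaks nothing. This proves the claim, and with it the optimality of the rule.

Quasi-static loading is the case where each step ends at or before the next threshold, so that
Eq.~(\ref{rec}) gives $W=\sum_i\min(f_i,t)$. Let $NI_N(t)$ and $NH_N(t)$ be the two sums in
Eq.~(\ref{two}). Water filling reaches every $t$ with $I_N(t)<H_N(t)$. The function $I_N$ is continuous and
non-decreasing, and $H_N$ is right-continuous and non-increasing. Together with Eq.~(\ref{two}), this shows
that the optimal strength of the sample is
\begin{equation}
\sup_t\,\min[I_N(t),H_N(t)].
\end{equation}
By monotonicity, this number lies between $I_N(t^*)$ and $H_N(t^*)$. Both converge to $I(t^*)$ by the law
of large numbers. The second form in Eq.~(\ref{qs}) follows by averaging the identity
\begin{equation}
\min(f,t)+f\,\ind(f>t)=f+t\,\ind(f>t).
\end{equation}
For $S(x)=x^{-1-\alpha}$ on $x\ge1$, we have $\av f=1+1/\alpha$ and $\sigma_D=1$. Hence
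$\sigma_q/\av f\to1/2$ and $\sigma_D/\av f\to0$ as $\alpha\to0$.

For uniform thresholds, $N\to\infty$ and steps $\delta_k$ per fiber, Eq.~(\ref{rec}) reads
$\delta_k=(1-t_{k-1})(t_k-t_{k-1})$. Summing gives $\sigma=t_K-t_K^2/2+Q/2$, with
$Q=\sum_k(t_k-t_{k-1})^2$. At the critical load also $\sigma=(1-t_K^2)/2$, so
\begin{equation}
t_K=\frac{1-Q}{2},\qquad \sigma=\frac38+\frac Q4-\frac{Q^2}{8}.
\end{equation}
For equal steps $\delta=\sigma/K$, a Riemann sum gives
$Q=\delta\sum_k(t_k-t_{k-1})/(1-t_{k-1})=\delta\ln2+O(\delta^2)$. This yields the expansion in the main
text.

\section{II. Derivation of the bound on adaptive schemes}

Fix $h$ and $K$. Let $\mathcal C\subset[0,1]^{2K}$ be the set of vectors $(n_k,g_k)_{k\le K}$ produced by
plans through Eq.~(\ref{ng}). It is convex, because plans can be mixed. For a real bundle under
quasi-static loading, call the stable state at $t=kh$ checkpoint $k$. Let $Nn_k^N$ be the number of intact
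fibers there and $Ng_k^N$ their total load, both being zero if the bundle has collapsed. For sudden
loading take $K=1$ and $h=\sigma$, with the final state as the checkpoint. We prove that for every
$\eta>0$, uniformly over schemes,
\begin{equation}
\Pr\Big[\,(n^N_k,g^N_k)_{k\le K}\text{ is within }\eta\text{ of }\mathcal C
\text{ in the maximum norm}\,\Big]\to1 .
\label{lemma}
\end{equation}

Fix numbers $\lambda_k,\mu_k$ with $\sum_k(|\lambda_k|+|\mu_k|)=1$. A fiber scores $\lambda_k+\mu_kx$ at
checkpoint $k$ if it is intact there with load $x$, and nothing otherwise. Since $x<f\le1$, its total score
$\rho_i$ satisfies $|\rho_i|\le1$. Let $\rho(u,f)$ be the score of a fiber that follows a fixed sequence
$u=(u_1,\dots,u_K)$, and put $M(y)=\sup_uE[\rho(u,f)|y]$. As $S_y$ is right-continuous, suprema of this
kind can be restricted to a countable set of sequences by rounding upward. They are therefore measurable,
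near-maximizers can be chosen measurably in $y$, and
\begin{equation}
\av{M(y)}=\sup_{\mathcal C}\sum_k(\lambda_kn_k+\mu_kg_k).
\label{supp}
\end{equation}

Condition on all estimates and on the random choices of the scheme, and fix $\theta>0$. Consider a moment
at which $j$ checkpoints have been passed, and let $\rho_i^0$ be the score of fiber $i$ so far. For a broken
fiber put $G_i=e^{\theta\rho_i^0}$. For an intact fiber that has received a redistributed load $u$, put
\begin{equation}
G_i=e^{\theta\rho_i^0}\Big[1+\frac{Y_i}{S_{y_i}(x_i)}\Big],\qquad
Y_i=\sup_{u\le u_{j+1}\le\dots\le u_K}
E\Big[e^{\theta\sum_{k>j}(\lambda_k+\mu_kx_k)\ind(f>x_k)}-1\,\Big|\,y_i\Big],
\end{equation}
where $x_k=kh+u_k$. The quantity averaged in $Y_i$ vanishes unless $f>x_{j+1}\ge x_i$. So $G_i$ is the
largest conditional mean of $e^{\theta\rho_i}$ over fixed continuations of the fiber's load history, and
$G_i\le e^\theta$. We use three properties.

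(i) $Y_i\ge0$, since one may take $u_{j+1}\ge1$. Between checkpoints, $Y_i$ is unchanged by external
loading, and it cannot increase when $u$ increases.

(ii) Passing a checkpoint cannot increase $G_i$. It only restricts the supremum to the continuations with
$u_{j+1}=u$.

(iii) Given the past, the thresholds of intact fibers are independent, each conditioned only on
$f_i>x_i$. Under any prescribed rise of the loads, the quantities $\ind(f_i>x_i)/S_{y_i}(x_i)$, set to
zero after failure, are therefore independent non-negative supermartingales.

The shares in a round are fixed before its outcome is seen. By (i) and (iii), the conditional mean of
$\prod_iG_i$ does not increase in a round or in a sudden step. During continuous loading the product is
a bounded right-continuous supermartingale. By optional stopping, its mean does not increase up to the
next failure or checkpoint. There are at most $N$ failures and $K$ checkpoints, so with (ii),
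\begin{equation}
E\,e^{\theta\sum_i\rho_i}\le\prod_i\sup_uE\big[e^{\theta\rho(u,f)}\,\big|\,y_i\big]
\le\exp\Big[\theta\sum_iM(y_i)+\frac{N\theta^2}{2}\Big].
\end{equation}
The last step is Hoeffding's lemma \cite{hoeffding}: $Ee^{\theta X}\le e^{\theta EX+\theta^2/2}$ if
$|X|\le1$. Markov's inequality with $\theta=\eta/4$ gives
\begin{equation}
\Pr\Big[\frac1N\sum_i\big(\rho_i-M(y_i)\big)>\frac\eta4\Big]\le e^{-N\eta^2/32}.
\end{equation}
Now $N^{-1}\sum_i\rho_i=\sum_k(\lambda_kn^N_k+\mu_kg_k^N)$ and $N^{-1}\sum_iM(y_i)\to\av M$. With high
probability, this linear form therefore exceeds its supremum (\ref{supp}) by at most $\eta/2$.

If a point of $[0,1]^{2K}$ is farther than $\eta$ from $\mathcal C$, convex separation gives a normalized
$(\lambda,\mu)$ for which the excess is more than $\eta$. Moving $(\lambda,\mu)$ to the nearest member of
a fixed finite $\eta/4$-net in the $\ell^1$ norm leaves an excess of more than $\eta/2$. A union bound
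over the net proves Eq.~(\ref{lemma}).

\section{III. Derivation of the optimal strengths for imprecise thresholds}

{\it The cap rule.} Suppose that all intact fibers have $x_i\le c_i$, and that a set $A$ of intact fibers
satisfies
\begin{equation}
f_i>c_i\ \text{ for }i\in A,\qquad \sum_{i\in A}c_i\ge W .
\label{core}
\end{equation}
The scheme need not know $A$. The load released in a round is $W-\sum_{\rm intact}x_i$, which is at most
$\sum_{\rm intact}(c_i-x_i)$. Shares proportional to $c_i-x_i$ therefore take no fiber beyond its cap, and
no member of $A$ breaks. The hypotheses hold again in the next round, so the cascade ends with $A$ intact.

{\it Sudden loading.} For $t<t'$ we have $0\le\Phi(t)-\Phi(t')\le t'[S(t)-S(t')]$. So $\Phi$ is continuous
and non-increasing, and Eq.~(\ref{sud}) has one root. Let $\sigma>\sigma_s$. Every plan with $K=1$ and
$h=\sigma$ has $g_1\le\Phi(\sigma)<\sigma$, while survival requires $g_1^N=\sigma$. By Eq.~(\ref{lemma}),
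the probability of survival tends to zero. Now let $\sigma<\sigma_s$, and choose caps $c(y)\ge\sigma$ with
$\av{cS_y(c)}>\sigma$. By the law of large numbers, $A=\{i:f_i>c(y_i)\}$ satisfies Eq.~(\ref{core}) with
high probability, and the cap rule survives.

{\it Quasi-static loading, upper bound.} Apply Eq.~(\ref{lemma}) with $\lfloor1/h\rfloor$ checkpoints,
and let $(n_k,g_k)$ belong to a plan within $\eta$ of the actual vector. Suppose that the bundle is stable
at load $\sigma$. The corresponding $t$ is less than $1$. Put $K=\lfloor t/h\rfloor$. The load per fiber
$\sigma$ grows with $t$ at a rate equal to the intact fraction, which is non-increasing. Therefore
\begin{equation}
h\sum_{j=1}^kn_j^N\le g_k^N\quad(k\le K),\qquad \sigma\le h+h\sum_{j=1}^Kn_j^N .
\end{equation}
Set $w_k=h\sum_{j=1}^k(n^N_j-\eta/h)_+$. Then $w_k-w_{k-1}\le hn_k$ and
$w_k\le(g_k^N-\eta)_+\le g_k$, so Eq.~(\ref{lp}) holds. Hence
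$\Lambda_h\ge w_K\ge\sigma-h-\eta/h$. Since $\eta$ is arbitrary, any $\sigma>\Lambda_h+h$ is survived with
probability tending to zero.

{\it Quasi-static loading, lower bound.} Take a plan and numbers $w_k$ satisfying Eq.~(\ref{lp}). Draw a
sequence $x_{i,k}$ from the plan independently for each fiber, and put $x_{i,0}=0$. Define
\begin{equation}
c_i(z)=x_{i,k}-\frac{w_k-z}{n_k},\qquad w_{k-1}<z\le w_k ,
\end{equation}
ignoring empty intervals. On the $k$th interval, $c_i$ has slope $1/n_k$ and starts from at least
$x_{i,k}-h\ge x_{i,k-1}$. So the caps are non-negative and can only jump upward. When the applied load is
$\sigma$, use the cap rule with
\begin{equation}
z=\eta+\frac{\sigma}{1-\eta}.
\end{equation}
Let $A_k=\{i:f_i>x_{i,k}\}$. By the law of large numbers, with high probability, for all nonempty
intervals and all $z$ in them,
\begin{equation}
|A_k|\ge(1-\eta)n_kN,\qquad
\frac1N\sum_{i\in A_k}c_i(z)\ge g_k-(w_k-z)-\eta\ge z-\eta\ge\sigma .
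\end{equation}
The sum is linear in $z$, so only finitely many averages are involved. As long as no load has exceeded its
cap, $A_k$ is intact during the $k$th interval. External loading then raises the loads at a rate
$dt/d\sigma\le1/[(1-\eta)n_k]$, which is the rate at which the caps rise. So it respects the caps.
Cascades respect them too, because $A_k$ satisfies Eq.~(\ref{core}). The bundle therefore survives up to
$\sigma=(1-\eta)(w_K-\eta)$. Every load below $\Lambda_h$ is thus attainable. The two bounds hold for all
$h$, which proves the existence of $\sigma_q$ and Eq.~(\ref{qsgen}).

{\it The explicit bounds.} Equation (\ref{lp}) gives $w_K\le h\sum_kS(kh)\le I(Kh)$ and
$w_K\le g_K\le\Phi(Kh)$. Since $I$ rises and $\Phi$ falls, $w_K\le I(t_+)$. This is the upper bound in
Eq.~(\ref{sand}).

For the lower bound, take $\tau<t_-$ and shares proportional to $(\ell_{y_i}-\tau)_+$. With high
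probability,
\begin{equation}
\sum_{i:\,f_i\le\tau}f_i<\sum_i(\ell_{y_i}-\tau)_+ .
\label{safe}
\end{equation}
Let $t\le\tau$. A fiber that receives no share breaks at $t=f_i$ and releases $f_i$. As long as only such
fibers have broken, Eq.~(\ref{safe}) shows that each recipient has $u_i<\ell_{y_i}-\tau$, and so
$x_i<f_i$. By induction no recipient breaks. The bundle reaches $W=\sum_i\min(f_i,\tau)$, which proves
$\sigma_q\ge I(t_-)$.

Finally, suppose that $xS_y(x)$ is non-increasing for $x\ge\max(t,\ell_y)$. The supremum in
Eq.~(\ref{phi}) is then $\ell_y$ if $\ell_y>t$, and $tS_y(t)$ otherwise. Hence
\begin{equation}
\Phi(t)=tS(t)+D(t).
\label{phisafe}
\end{equation}
Since $I(t)=tS(t)+\av{f\,\ind(f\le t)}$, the hypothesis at $t=t_-$ gives $\Phi(t_-)=I(t_-)$. The bounds in
Eq.~(\ref{sand}) then coincide.

\section{IV. Calculation of the strengths for uniform relative errors}

Let $0<\epsilon<1$. We use $\ell=\ell_y=y/(1+\epsilon)$ as the estimate. Then $\ell=fV$, with $V$ uniform
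in $[v:1]$ and independent of $f$. The joint density of $(f,\ell)$ is $1/[(1-v)f]$ for
$\ell\le f\le m$, where $m=\min(1,\ell/v)$. With $L=\ln(m/\ell)$, the density of $\ell$ is $L/(1-v)$, and
\begin{equation}
S_\ell(x)=\frac{\ln(m/x)}{L}\qquad(\ell\le x\le m).
\end{equation}
So $xS_\ell(x)$ increases up to $\max(\ell,m/e)$ and is non-increasing afterwards. The best cap in
Eq.~(\ref{phi}) is
\begin{equation}
c=\max(t,\,\ell,\,m/e).
\label{cap}
\end{equation}
Averaging first over $f$ and then over $V$ gives, with $a=\max(v,t)$,
\begin{equation}
(1-v)D(t)=\int_a^1\frac{(V-t)^2}{2V}\,dV=\frac{1-a^2}{4}-t(1-a)-\frac{t^2}{2}\ln a .
\label{D}
\end{equation}

If $v\ge1/e$, which means $\epsilon\le\tanh(1/2)$, or if $t\ge1/e$, then $m/e\le\max(t,\ell)$ for all
$\ell$. Equation (\ref{phisafe}) then applies. If instead $v,t\le1/e$, we integrate
$(1-v)\Phi=\int c\,[\ln(m/c)]_+\,d\ell$ directly. There is no contribution from $\ell<vt$. On the ranges
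$(vt,evt)$, $(evt,v)$, $(v,1/e)$ and $(1/e,1)$ the cap is $t$, $m/e$, $1/e$ and $\ell$ respectively. In
this order the contributions are
\begin{align}
(1-v)\Phi(t)&=vt^2+\frac{v(1-e^2t^2)}{2e}+\frac{1/e-v}{e}+\Big(\frac14-\frac{3}{4e^2}\Big)\nonumber\\
&=\frac{1+e^{-2}}{4}-\frac{v}{2e}-\Big(\frac e2-1\Big)vt^2 .
\label{phirisk}
\end{align}

For sudden loading with $v\ge1/e$, Eq.~(\ref{sud}) reads $D(\sigma)=\sigma^2$. Write
$\kappa=-\ln v/[2(1-v)]$, which is less than $1$ in this range. Then
$D(v)=(1-3v)/4+\kappa v^2<v^2$, so the root lies below $v$. Equation (\ref{D}) with $a=v$ gives
Eq.~(\ref{s1}). For $v\le1/e$, Eq.~(\ref{D}) gives
\begin{equation}
D(1/e)=\frac{1}{1-v}\Big(\frac14-\frac1e+\frac{5}{4e^2}\Big)<\frac1{e^{2}} .
\label{De}
\end{equation}
Hence $\Phi(1/e)<1/e$ and $\sigma_s<1/e$, and Eq.~(\ref{phirisk}) gives Eq.~(\ref{s2}).

For quasi-static loading, $t_-$ solves $D(t)=t^2/2$, which is the equation in (\ref{q1}). The lower bound
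$I(t_-)$ is exact if $v\ge1/e$ or $t_-\ge1/e$. For $v\le1/e$ the latter condition is
$D(1/e)\ge1/(2e^2)$, which by Eq.~(\ref{De}) is $v\ge2e-(e^2+3)/2\approx0.242$.

For smaller $v$, Eq.~(\ref{D}) gives $D(0.34)>0.059>0.34^2/2$, so $v<0.34<t_-<1/e$. Monotonicity gives
$\sigma_q\le I(t_+)=\Phi(t_+)\le\Phi(t_-)$. At $t=t_-$, Eqs.~(\ref{D}) and (\ref{phirisk}) yield
\begin{equation}
(1-v)[\Phi(t)-I(t)]=\Big[\frac{t^2}{2}\ln t+\frac{t^2}{4}+\frac1{4e^2}\Big]
-\frac{ev}{2}\Big(\frac1e-t\Big)^2 .
\end{equation}
The bracket on the right and its first derivative vanish at $t=1/e$. Its second derivative is
$2+\ln t\le1$ for $t\le1/e$. Therefore
\begin{equation}
0\le\sigma_q-I(t_-)\le\tfrac12(1/e-t_-)^2<4\times10^{-4}.
\end{equation}
At $\epsilon=0.75$ one has $t_-\approx0.3563$, so the gap is below $10^{-4}$ and does not affect
Table~\ref{tab}.

\section{V. Calculation of the order parameter exponent}

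For $0<\epsilon\le\tanh(1/2)$ the best caps are $\max(\sigma,\ell)$. The cap rule keeps intact all fibers
with $f_i>\sigma$, and no scheme can keep more. Thus $U(\sigma)=1-\sigma$ and $\beta=1$.

Now let $0<v<1/e$, and let $c$ be the cap (\ref{cap}) at $t=\sigma$. Put $U_0(\sigma)=\av{S_\ell(c)}$ and
$\Delta=\Phi(\sigma)-\sigma$. By Eq.~(\ref{phirisk}), $\Delta\asymp\sigma_s-\sigma$. Also
$|U_0(\sigma)-U_0(\sigma_s)|\le S(\sigma)-S(\sigma_s)=\sigma_s-\sigma$. It is therefore enough to show
$U-U_0\asymp\sqrt\Delta$.

For $x\ge\sigma$ let $d=[S_\ell(x)-S_\ell(c)]_+$. We claim that
\begin{equation}
cS_\ell(c)-xS_\ell(x)\ge\sigma d^2/2 .
\label{curv}
\end{equation}
For $d=0$ this is the optimality of $c$. If $d>0$, then $c=m/e>\ell$ and $L>1$. Replacing $x$ by
$\max(x,\ell)$ leaves $d$ unchanged and cannot increase the left side. We may thus write $x=ce^{-s}$ with
$s=Ld$, and then
\begin{equation}
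cS_\ell(c)-xS_\ell(x)=\frac cL\big[1-(1+s)e^{-s}\big]=\frac cL\int_0^sre^{-r}dr
\ge\frac{xs^2}{2L}\ge\frac{\sigma d^2}{2}.
\label{loss}
\end{equation}
By Eq.~(\ref{curv}), any plan with $g_1\ge\sigma-\eta$ has $\av{d^2}\le2(\Delta+\eta)/\sigma$. The
Cauchy--Schwarz inequality and Eq.~(\ref{lemma}) now give $U\le U_0+\sqrt{2\Delta/\sigma}$.

For the reverse inequality, take the fibers with $v<\ell<(v+1/e)/2$, whose best cap is $1/e$. Lower their
caps to $e^{-1-s}$, which exceeds both $\ell$ and $\sigma_s$ when $s$ is small. Put
$p=(1/e-v)/[2(1-v)]$, so that $0<p<1$. The mean fraction of fibers with $f_i>c_i$ rises by $ps$. By the
integral in Eq.~(\ref{loss}), the mean $\av{cS_\ell(c)}$ falls by at most $ps^2/(2e)$. With $s=\sqrt\Delta$
this loss is less than $\Delta$, so Eq.~(\ref{core}) still holds with high probability. The cap rule then
gives $U\ge U_0+p\sqrt\Delta$. Hence $\beta=1/2$, which completes the proof of Eq.~(\ref{beta}).

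\end{document}
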